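# The Hubbard Model at Infinite Dimensions: Absence of Ballistic Transport and of a True Gap at Positive Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every paramagnetic solution of the infinite-dimensional Hubbard model is dissipative, at every temperature $T>0$, every filling and every $U\neq0$. The effective impurity problem is treated exactly. The one-particle states with scattering rate below $x$ carry a spectral weight of at most $Cx^\kappa$, where $\kappa>0$ is at least of order $T/(1+|U|+|\mu|)$ at low temperature. The optical conductivity therefore has no Drude $\delta$ function and no other singular part, and current correlations decay, on time average, as a power of time. We also prove that the density of states has no gap, even for a bounded band and arbitrarily large $U$.

## I. Introduction

In the limit of infinite dimensions the self energy of the Hubbard model

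$$H=\sum_{\langle ij\rangle,\sigma}t_{ij}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})-\mu\sum_{i\sigma}n_{i\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow}\tag{1}$$

becomes local [1]. It is then determined by a self-consistent Anderson impurity model [2]. Let $A_0$ be the free density of states (DOS) and put $\zeta(z)=z+\mu-\Sigma(z)$. In the paramagnetic phase the impurity Green's function $G$ and the hybridization $\Delta$ obey

$$G=g_0(\zeta),\qquad g_0(\zeta)=\int\frac{A_0(\epsilon)\,d\epsilon}{\zeta-\epsilon},\tag{2}$$

$$\zeta=\Delta+1/G,\qquad \Delta(z)=\int\frac{d\Gamma(k)}{z-k}.\tag{3}$$

We write $A(\omega)$ and $A(\epsilon,\omega)$ for the spectral functions of $G$ and $1/(\zeta-\epsilon)$, and $\gamma(\omega)=-{\rm Im}\,\Sigma(\omega+i0)$ for the scattering rate. Vertex corrections to the current drop out [3], and Pruschke, Cox and Jarrell [4] obtained the conductivity

$$\sigma(\nu)=\pi\int d\epsilon\,A_0(\epsilon)\int d\omega\,A(\epsilon,\omega)A(\epsilon,\omega+\nu)\,\frac{f(\omega)-f(\omega+\nu)}{\nu},\tag{4}$$

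where $f$ is the Fermi function. We take (2)–(4) as the definition of the model at $d=\infty$.

Equation (4) does not by itself imply dissipation. Where $\gamma$ vanishes, $A(\epsilon,\omega)$ may contain sharp peaks, and these produce a term $D\delta(\nu)$. Such a term does survive at $T>0$ in the doped Hubbard chain [5]. In [4] the equations were solved within the non-crossing approximation. That calculation found a finite resistivity and a Mott pseudo-gap that never became a true gap. At low temperature, however, the approximation violated causality and gave a negative residual resistivity. Our purpose is to establish the absence of ballistic transport and of a gap for the exact equations.

We assume that $A_0$ is a probability density of mean zero with

$$A_0(\epsilon)\le Ce^{-|\epsilon|},\qquad g_0\ \text{ and }\ g_1(\zeta)\equiv\zeta-1/g_0(\zeta)\ \text{ bounded for }{\rm Im}\,\zeta>0.\tag{5}$$

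This covers the Gaussian DOS of [4], the semicircular DOS of the Bethe lattice, and the simple cubic DOS in any $d\ge3$. In each case $g_0$ is continuous and nonzero on the closed half plane, and equals $1/\zeta+O(|\zeta|^{-3})$ at infinity.

Section II compares earlier methods with ours and sets up the impurity problem. Section III presents the spectral and transport properties, and a summary follows. The longer derivations are given in the appendices.

## II. Methods for the effective impurity problem

The closest earlier work is that of Uhrig and Vollhardt [6]. They argued that the dc conductivity at $d=\infty$ is finite for all $T>0$, using a Fermi-liquid form of ${\rm Im}\,\Sigma$ at low temperature. Numerical renormalization group calculations [7] and high-temperature series [8] support this picture, and thermal filling of the Mott gap is known numerically and experimentally [9]. None of these methods gives a controlled lower bound on $\gamma$. On the mathematical side, Cancès, Kirsch and Perrin-Roussel [10] proved existence of solutions when the impurity problem is replaced by iterated perturbation theory. We know of no published proof of dissipation for the exact equations at general $U$ and $T$.

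The difficulty is that there is no small parameter, and that the self-consistent bath is not known to be smooth. We therefore use asymptotic fields [11], which require neither. The relation between ${\rm Im}\,\Sigma$ and inelastic scattering, Eq. (13) below, is due to Zaránd *et al.* [12]. Our argument is related in spirit to Aks's theorem that scattering implies production [13], and to the result of Narnhofer, Requardt and Thirring that sharp thermal quasiparticles do not scatter [14]. The new ingredient is a quantitative estimate showing that nearly elastic scattering contradicts the equation of motion of the impurity.

Given a finite positive measure $\Gamma$, let $\mathfrak A$ be the fermion $C^*$-algebra generated by the impurity operators $c_\sigma$ and bath operators $b_\sigma(u)$. The latter are linear in $u\in L^2(\Gamma)$, with $\{b_\sigma(u)^\dagger,b_\sigma(v)\}=\int\bar uv\,d\Gamma$. Put $b_\sigma=b_\sigma(1)$ and $B=n_\downarrow c_\uparrow$. An omitted spin index means $\uparrow$. The dynamics $X(t)=\alpha_t(X)=e^{-iLt}X$ of the Anderson model, with $LX=[X,H_{\rm imp}]$, is given by

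$$Lb(u)=b(ku)+\Big(\int u\,d\Gamma\Big)c,\qquad Lc=-\mu c+UB+b,\tag{6}$$

and the same equations with the spins exchanged.

This is a bounded perturbation of a free dynamics. It therefore has a unique equilibrium (KMS) state $\langle\cdot\rangle$ at each $0<\beta<\infty$ [15]. By uniqueness, the state is invariant under gauge transformations and spin rotations. It is faithful on the von Neumann algebra $\mathfrak M$ generated by $\mathfrak A$ in its representation [15].

Let $\mathcal K$ be the completion of $\mathfrak M$ in the scalar product

$$(X,Y)=\langle\{X^\dagger,Y\}\rangle.$$

We write $|X|$ for this norm and $\|X\|$ for the operator norm. The operator $L$ is self-adjoint on $\mathcal K$, and $G(z)=(c,(z-L)^{-1}c)$. We put $X[h]=h(L)X$, and call the support of the spectral measure of $X$ its *spectrum*.

If $X\in\mathfrak M$ has spectrum in $[-K,K]$, Bernstein's inequality gives $\|\alpha_z(X)\|\le e^{K|{\rm Im}\,z|}\|X\|$. The KMS condition bounds $\langle X^\dagger Z^\dagger ZX\rangle$ by $\max_\pm\|\alpha_{\pm i\beta/2}(X)\|^2\langle Z^\dagger Z\rangle$. Hence, for all $Z\in\mathfrak M$,

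$$|XZ|,\ |ZX|\le e^{\beta K/2}\,\|X\|\,|Z|.\tag{7}$$

A *solution* is a measure $\Gamma$ for which $G$ and $\zeta=\Delta+1/G$ satisfy (2). Equivalently, $\Delta=g_1(\zeta)$. Appendix A shows that solutions exist and that ${\rm Im}\,\zeta\ge{\rm Im}\,z$.

The function $g_1$ is the Cauchy transform of a positive measure whose mass is the variance of $A_0$. By (5) this measure has a density $A_1=A_0/|g_0|^2$, and $A_0/C\le A_1\le C(1+\epsilon^2)A_0$. For a solution,

$$A=\int d\epsilon\,A_0(\epsilon)A(\epsilon,\cdot),\qquad\Gamma=\int d\epsilon\,A_1(\epsilon)A(\epsilon,\cdot).\tag{8}$$

Both $G$ and $\Delta$ are bounded by (5). Thus $A$ and $\Gamma$ are bounded densities, they have the same null sets, and

$$A(\omega)\le C\,\Gamma(\omega).\tag{9}$$

From now on $\Gamma$ is a solution. On the real axis, $G$ and $\Delta$ denote boundary values from above.

We need two tools. Fix an even smooth function $0\le\chi\le1$, supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. Put $X_K=X[\chi(\omega/K)]$ and $\Lambda=1+|U|+|\mu|$.

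**Lemma 1** (Appendix A). *Every monomial $Q$ in $c_\sigma,c^\dagger_\sigma$ obeys $\|Q_K\|\le C$ and $\|Q-Q_K\|\le Ce^{-aK}$, where $a=c_1/\Lambda$. The constants $C,c_1>0$ depend only on $A_0$ and $\chi$.*

**Lemma 2** (Appendix B). *The limits $b^\pm_\sigma(u)=\lim_{t\to\pm\infty}\alpha_t(b_\sigma(e^{ikt}u))$ exist in $\mathfrak M$. For each sign they obey the anticommutation relations of the $b_\sigma(u)$, and $b^\pm(u)[h]=b^\pm(hu)$. Moreover,*

$$b^+(u)-b^-(u)=-2\pi i\,c[\Gamma u],\qquad (b^-(u),c)=\int\bar u\,G\,d\Gamma,\tag{10}$$

$$UB=c[\omega+\mu-\Delta]-b^-(1).\tag{11}$$

*With $S=1-2\pi i\Gamma G$ one has*

$$b^-(u)=b^+(\bar Su)+y(u),\tag{12}$$

$$|y(u)|^2=\int|u|^2\,4\pi\Gamma|G|^2\gamma\;d\Gamma.\tag{13}$$

## III. Spectral and transport properties

Since singular parts are not excluded beforehand, we read (4) as a measure:

$$\sigma(I)=\pi\int d\epsilon\,A_0(\epsilon)\iint A(\epsilon,d\omega)A(\epsilon,d\omega')\,1_I(\omega'-\omega)\,\frac{f(\omega)-f(\omega')}{\omega'-\omega}.$$

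The last factor is $-f'(\omega)$ on the diagonal, and it always lies in $(0,\beta/4]$.

**Theorem.** *Assume (5), and let $0<\beta<\infty$, $U\ne0$ and $\mu\in\mathbb R$. Put*

$$\kappa=\frac{c_0}{1+\beta\Lambda},\qquad\theta=\frac{\kappa}{1+\kappa},$$

*where $c_0>0$ depends only on $A_0$. Every solution of (2) and (3) has the following properties, with $C$ depending only on $A_0,\beta,U,\mu$.*

*(a) For all $x>0$,*

$$\int_{\{\gamma\le x\}}A(\omega)\,d\omega\le Cx^\kappa.\tag{14}$$

*(b) The DOS $A$ gives positive weight to every open interval.*

*(c) For every Borel set $I$ of Lebesgue measure $|I|$,*

$$\sigma(I)\le C|I|^\theta.\tag{15}$$

*In particular, the Drude weight vanishes, and $\sigma$ is a function in $L^p$ for $1\le p<1+\kappa$. Also, $\sigma(I)>0$ for every open interval $I$.*

Parts (a) and (b) are proved in Appendices C and D. The idea behind (a) is short. Suppose that an incoming wave packet $b^-(u)$ scatters elastically, so that $y(u)=0$. It is then also an outgoing wave packet, and its adjoint has scalar anticommutators with all incoming and all outgoing fields. By (10) and (11), both $c_\sigma$ and $B$ are linear combinations of such fields. Hence $\{b^-(u)^\dagger,B\}$ is a scalar. But the product rule applied to $B=n_\downarrow c_\uparrow$ gives $n_\downarrow\{b^-(u)^\dagger,c_\uparrow\}$, and $n_\downarrow$ fluctuates. The wave packet therefore cannot overlap with the impurity at all.

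To derive (c), let $R_x$ be the set where $\zeta(\omega+i0)$ exists, is finite, and has imaginary part $\gamma>x$. The singular part of $A(\epsilon,\cdot)$ is carried by points where $1/(\zeta-\epsilon)$ diverges. So on $R_x$ this measure has the density

$$A(\epsilon,\omega)=\frac{\gamma}{\pi|\zeta-\epsilon|^2}\le\frac1{\pi x}.\tag{16}$$

By (8) and (14), the complement of $R_x$ has weight at most $Cx^\kappa$ after averaging over $\epsilon$. Splitting the $\omega'$ integral accordingly gives

$$\sigma(I)\le\frac{\pi\beta}4\Big(\frac{|I|}{\pi x}+Cx^\kappa\Big).$$

The choice $x=|I|^{1/(1+\kappa)}$, or $x\to0$ if $|I|=0$, yields (15). Applied to $I=\{\sigma>\lambda\}$, it gives $|I|\le C\lambda^{-1-\kappa}$. Since the total mass of $\sigma$ is finite, the $L^p$ statement follows.

By (a) and (b), the set where $0<\gamma<\infty$ has positive measure in every interval. On this set (16) is positive for all $\epsilon$. Hence $\sigma$ gives positive weight to every interval, which completes the proof of (c).

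The current relaxation function $R(t)=\int e^{-i\nu t}\sigma(d\nu)$ tends to zero by the Riemann–Lebesgue lemma. Equation (15) also gives a rate:

$$\frac1\tau\int_0^\tau|R(t)|^2dt\le e\sqrt\pi\iint e^{-\tau^2(\nu-\nu')^2/4}\,\sigma(d\nu)\,\sigma(d\nu')\le C\tau^{-\theta}.\tag{17}$$

The upper bounds (15) and (17) remain true if the weight $A_0$ in (4) is replaced by any nonnegative transport function bounded by $CA_0$. This includes the usual choices for the Bethe and cubic lattices.

For the Gaussian DOS, ${\rm Im}\,g_0<0$ on the whole closed half plane. Thus $A>0$ almost everywhere for a trivial reason, and (a) shows that $\gamma>0$ almost everywhere. The integral (4) is then strictly positive at every $\nu$, including $\nu=0$.

For a bounded band, (b) is an effect of the interaction. It says that the Mott gap on the Bethe lattice contains spectral weight throughout at any $T>0$, however large $U$ is. In particular, the self energy cannot have an isolated real pole in a spectral gap.

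## IV. Summary

We have shown that the qualitative transport picture found approximately in [4] holds for the exact mean-field equations in two respects: there is no ballistic contribution to the conductivity, and there is no true gap. The bounds are uniform over solutions, so they apply to metallic and Mott-like solutions alike wherever these coexist.

The hypotheses are the natural ones. At $U=0$, Eq. (4) is a pure $\delta$ function. At $T=0$ the state is no longer faithful, and one expects a Drude peak in the metal and a gap in the Bethe-lattice insulator.

We have not proved that the dc conductivity is finite, as argued in [6]. Equation (15) still allows an integrable singularity at $\nu=0$, and we do not expect our exponent to be optimal. Ordered phases and corrections in $1/d$ are also outside the present treatment.

## Appendix A: Causality, existence and high-frequency tails

In this appendix $C$ depends only on $A_0$ and $\chi$.

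*Causality.* For an arbitrary finite $\Gamma$, define on $\mathcal K$

$$L_\epsilon=L-|c)(b|-|b)(c|+\epsilon\,|c)(c|.$$

By (6), $L_\epsilon b(u)=b(ku)$. The subspace $\{b(u)\}$ therefore reduces $L_\epsilon$, and it is orthogonal to $c$.

Put $G_0=(c,(z-L_0)^{-1}c)$. The resolvent identity gives $G=G_0+G_0\Delta G$, that is, $G_0=1/\zeta$. The rank-one formula then gives

$$(c,(z-L_\epsilon)^{-1}c)=1/(\zeta-\epsilon).\tag{A1}$$

So $A(\epsilon,\cdot)$ is the spectral measure of $c$ for $L_\epsilon$. It is a probability measure, and ${\rm Im}\,\zeta\ge{\rm Im}\,z$.

*Existence.* We use a fixed-point argument in a space of measures, as in [10]. Solutions are the fixed points of $\Gamma\mapsto\Gamma'=\int A_1(\epsilon)A(\epsilon,\cdot)\,d\epsilon$. The mass of $\Gamma'$ is fixed. Since $L_\epsilon c=(\epsilon-\mu)c+UB$, its second moment is at most $\int A_1(\epsilon)(|\epsilon|+\Lambda)^2d\epsilon$. The map therefore preserves a weakly compact convex set of measures.

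To check continuity, realize every bath on $L^2([0,1])$, with a constant coupling function and the quantile function of $\Gamma$ as energy. Additional decoupled modes do not affect $G$. Weak convergence of $\Gamma$ implies convergence of the quantile functions almost everywhere. The free dynamics then converge strongly, and so do the interacting ones, by the Dyson series. Limit points of the KMS states are KMS states of the limiting dynamics [15], so by uniqueness the states converge. Hence $G$, $\zeta$ and $\Gamma'$ converge. The Schauder–Tychonoff theorem gives a solution.

*Proof of Lemma 1.* We use Cauchy's method of majorants. Put

$$p_n=\max_Q\|L^nQ\|,\qquad q_n=\|L^nb\|,\qquad r_n=\Big(\int k^{2n}d\Gamma\Big)^{1/2}.$$

Let $p,q,r$ be the formal series $\sum_np_n\tau^n/n!$ and so on, and put $w=p+q+r$. We write $\ll$ for coefficientwise inequality and $*$ for convolution on $[0,\tau]$. For series with nonnegative coefficients,

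$$w^{*(m+1)}\ll\tau^mw^{m+1}/m!.$$

First, $LQ$ is a sum of boundedly many terms $Q'$, $Q'b_\sigma$ and $Q'b_\sigma^\dagger$, with coefficients $O(\Lambda)$. Since $L$ is a derivation,

$$p\ll1+C\Lambda\tau w^2.\tag{A2}$$

Second, (6) gives $L^nb=b(k^n)+\sum_{j<n}(\int k^jd\Gamma)\,L^{n-1-j}c$. Since $|\int k^jd\Gamma|\le r_0r_j$,

$$q\ll r+C\tau w^2.\tag{A3}$$

Third, each $L_\epsilon^jc$ is orthogonal to $b$, so

$$L_\epsilon^nc=L^nc+\sum_{j<n}(c,L^j_\epsilon c)\,L^{n-1-j}(\epsilon c-b).$$

The series $e_\epsilon=\sum_n|L^n_\epsilon c|\,\tau^n/n!$ thus obeys $e_\epsilon\ll2p+2(1+|\epsilon|)\,w*e_\epsilon$. Iteration gives

$$e_\epsilon\ll2p+\sum_{m\ge1}2^{m+1}(1+|\epsilon|)^m\,\tau^mw^{m+1}/m!.$$

By (8) and (A1), $r_n$ is the $L^2(A_1)$ norm of the function $\epsilon\mapsto|L_\epsilon^nc|$. By (5), the $L^2(A_1)$ norm of $(1+|\epsilon|)^m$ is at most $C^{m+1}m!$. Minkowski's inequality gives

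$$r\ll Cp+\sum_{m\ge1}C^{m+1}\tau^mw^{m+1}.\tag{A4}$$

Combining (A2)–(A4), we obtain

$$w\ll C+\frac{C\Lambda\tau w^2}{1-C\Lambda\tau w}.$$

The $n$th coefficient on the right involves only coefficients of $w$ of lower order. By induction, $p_n$, $r_n$ and $q_n$ are finite, in that order, and the powers used above are well defined. Moreover, $w$ is majorized by the solution of the corresponding equality, which is analytic in $\Lambda\tau$ near zero. Hence $p_n\le C\,n!\,(C\Lambda)^n$.

Finally, $\|X[h]\|\le\|X\|$ times the $L^1$ norm of the Fourier transform of $h$, suitably normalized. That norm is invariant under dilation of $h$, and it is bounded by a constant times the Sobolev norm $\|h\|_{H^1}$. This gives $\|Q_K\|\le C$.

For $n\ge1$, the function $(1-\chi(\omega))/\omega^n$ has $H^1$ norm at most $C4^n$. Applying its dilate to $L^nQ$ gives

$$\|Q-Q_K\|\le C\,n!\,(4C\Lambda/K)^n.$$

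Take $n$ to be the integer part of $K/(4eC\Lambda)$. If this is zero, the claimed bound is trivial. ∎

## Appendix B: Asymptotic fields

Put $\hat u(t)=\int u(k)e^{ikt}\,d\Gamma(k)$. Equation (6) gives

$$\alpha_t(b(e^{ikt}u))=b(u)-i\int_0^t\hat u(s)\,c(s)\,ds.\tag{B1}$$

Since $\Gamma$ is bounded, $\hat u\in L^2(dt)$. Since $A$ is bounded, Plancherel's theorem gives $|\int\phi(s)c(s)\,ds|\le C\|\phi\|_2$. So (B1) converges in $\mathcal K$ as $t\to\pm\infty$.

The operators on the left are uniformly bounded and the state is faithful. They therefore converge strongly, together with their adjoints, and the anticommutation relations pass to the limit. Shifting $t$ gives $\alpha_s(b^\pm(u))=b^\pm(e^{-iks}u)$, and hence $b^\pm(u)[h]=b^\pm(hu)$.

Subtracting the two limits of (B1) gives the first relation in (10). For the second, use $(b(u),c)=0$ and Plancherel's theorem:

$$(b^-(u),c)=-i\int_{-\infty}^0ds\;\overline{\hat u(s)}\int d\omega\,A(\omega)e^{i\omega s}=\int\bar u\,G\,d\Gamma.$$

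For $u=1$, the limit $t\to-\infty$ of (B1) reads $b=b^-(1)+c[\Delta]$. Inserting this into (6) gives (11).

From (10) we obtain

$$(b^-(u),b^+(v))=\int\bar u\,S\,v\,d\Gamma.$$

The maps $u\mapsto b^\pm(u)$ are isometries into $\mathcal K$. So $b^+(\bar Su)$ is the orthogonal projection of $b^-(u)$ onto the outgoing fields, and

$$|y(u)|^2=\int|u|^2(1-|S|^2)\,d\Gamma.$$

By (3),

$$\pi A=-{\rm Im}\,G=|G|^2(\pi\Gamma+\gamma).\tag{B2}$$

Therefore $1-|S|^2=4\pi\Gamma|G|^2\gamma$, which proves (13). ∎

## Appendix C: Bound on the scattering rate

Constants may now depend on $\beta$, $U$ and $\mu$. Fix $K\ge1$ and $0<x<1$, and put

$$E=\{|\omega|\le K/2,\ \gamma(\omega)\le x\},\qquad N^2=\int_E|G|^2\,d\Gamma.$$

We first bound $N$, and may assume $N>0$. Take $u=1_EG/N$, and define

$$\mathcal DX=\{b^-_\uparrow(u)^\dagger,X\}$$

for odd $X$. The operator $b^-(u)$ has norm one and spectrum in $[-K,K]$. By (13), $|y(u)|^2\le Cx$. By (10), $N=(b^-(u),c)\le1$.

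*Step 1.* For $X\in\{c_\uparrow,c_\downarrow,c_\downarrow^\dagger,B\}$ we claim

$$|\mathcal DX_K-\langle\mathcal DX_K\rangle|\le\eta\equiv CK^{3/2}e^{\beta K/2}x^{1/4}.\tag{C1}$$

Let $X$ be $c_\sigma$ or $B$. For $\delta>0$, write $\chi(\omega/K)=h+h'$, where $h$ is its restriction to $\{\Gamma\ge\delta\}$. By (9) and (11),

$$|X[h']|^2\le CK^2\int|h'|^2\,d\Gamma\le CK^3\delta.$$

By (10) and (11), with the appropriate spin index,

$$X[h]=b^-(v_1)+b^+(v_2),$$

where the $v_i$ are supported in $\{|k|\le K,\ \Gamma\ge\delta\}$ and $|v_i|\le CK/\Gamma$. Hence $\int|v_i|^2d\Gamma\le CK^3/\delta$. In particular, $X[h]$ and $X[h']=X_K-X[h]$ belong to $\mathfrak M$.

Now $\mathcal Db^-(v_1)$ is a scalar. By (12), $\mathcal Db^+(v_2)$ is a scalar plus $\{y(u)^\dagger,b^+(v_2)\}$. We apply (7) to this anticommutator, with $b^+(v_2)$ as the factor of bounded spectrum, and to $\mathcal DX[h']$, with $b^-(u)^\dagger$ as that factor. The distance of $\mathcal DX_K$ from the scalars is then at most

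$$CK^{3/2}e^{\beta K/2}\big(\sqrt{x/\delta}+\sqrt\delta\,\big).$$

Choose $\delta=\sqrt x$. The scalar closest to an operator in $\mathcal K$ is its expectation value, so (C1) follows. For $X=c_\downarrow^\dagger$, use the adjoint of the decomposition of $c_\downarrow$.

*Step 2.* Gauge invariance in the spin-up sector gives $\langle\mathcal Dc_{\downarrow K}\rangle=\langle\mathcal Dc^\dagger_{\downarrow K}\rangle=0$. Since $\chi(\omega/K)=1$ on $E$, Eq. (10) gives $\langle\mathcal Dc_{\uparrow K}\rangle=N$. For odd operators,

$$\mathcal D(X_1X_2X_3)=(\mathcal DX_1)X_2X_3-X_1(\mathcal DX_2)X_3+X_1X_2\,\mathcal DX_3.$$

Together with (C1) and (7), this yields

$$\big|\mathcal D(c^\dagger_{\downarrow K}c_{\downarrow K}c_{\uparrow K})-Nc^\dagger_{\downarrow K}c_{\downarrow K}\big|\le Ce^{\beta K}\eta.$$

By Lemma 1, the two products differ from $B_K$ and $n_\downarrow$, respectively, by at most $Ce^{-aK}$ in operator norm. By (C1), $\mathcal DB_K$ lies within $\eta$ of a scalar. Therefore

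$$N\,|n_\downarrow-\langle n_\downarrow\rangle|\le C(e^{\beta K}\eta+e^{-aK}).\tag{C2}$$

*Step 3.* We have $|n_\downarrow-\langle n_\downarrow\rangle|^2=2\langle n_\downarrow\rangle(1-\langle n_\downarrow\rangle)$. The KMS condition gives $\langle n_\downarrow\rangle=\int fA\,d\omega$. Also $\int\omega^2A\,d\omega=|Lc|^2\le C$. So at least half of the weight of $A$ lies in a fixed interval, and $\langle n_\downarrow\rangle$ is bounded away from 0 and 1, uniformly over solutions. Thus

$$N^2\le C(K^3e^{3\beta K}\sqrt x+e^{-2aK}).$$

By (B2), $\int_EA\,d\omega\le N^2+CKx$. By Lemma 1, the weight of $A$ outside $[-K/2,K/2]$ is at most $|c-c_{K/2}|^2\le Ce^{-aK}$. Using $K^3\le Ce^{aK}$, we find

$$\int_{\{\gamma\le x\}}A\,d\omega\le C\big(e^{(3\beta+a)K}\sqrt x+e^{-aK}\big).$$

For small $x$, choose $K$ so that $e^{(3\beta+2a)K}=x^{-1/2}$. This gives (14) with exponent $a/(6\beta+4a)$, which is at least $c_0/(1+\beta\Lambda)$. For the remaining $x$, (14) holds after enlarging $C$. ∎

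## Appendix D: Absence of a gap

Let $\mathcal S$ be the support of $\Gamma$, and let $[\cdot,\cdot\}$ denote the graded commutator.

**Lemma 3.** *Let $X$ be an even or odd polynomial in the impurity operators, with no spectrum in an open interval $J$. Then $[c_\sigma,X\}$ has no spectrum in $J+\mathcal S$, and $[c_\sigma^\dagger,X\}$ has none in $J-\mathcal S$.*

*Proof.* The second statement follows from the first by taking adjoints. We drop the spin index.

Put $\psi_z=(z-L)^{-1}X$ for $z$ in the connected domain $\mathcal O=(\mathbb C\setminus\mathbb R)\cup J$. Near any point of $\mathcal O$ we can write $\psi_z=X[(1-\chi_1(\omega))/(z-\omega)]$, where $\chi_1$ is smooth and supported in $J$, and the multiplier is analytic in $z$ with values in $H^1$. Hence $\psi_z$ belongs to $\mathfrak A$ and is analytic in operator norm. The same is true of $\varphi_z=[c,\psi_z\}$. As $z\to i\infty$,

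$$z\varphi_z\to X'\equiv[c,X\}.$$

For $\omega\in J$, consider

$$F(t)=e^{i\omega t}\alpha_t\big([b(e^{ikt}),\psi_\omega\}\big).$$

The functions $e^{ikt}$ tend weakly to zero in $L^2(\Gamma)$ as $|t|\to\infty$. So the graded commutator of $b(e^{ikt})$ with any polynomial in the fields tends to zero in norm. By approximation, $\|F(t)\|\to0$.

Next use (B1), $(\omega-L)\psi_\omega=X$ and $[b(v),X\}=0$. They give

$$F'(t)=-i\,\hat\Gamma(t)\,e^{i(\omega-L)t}\varphi_\omega,\qquad\hat\Gamma(t)=\int e^{ikt}d\Gamma(k).$$

Integrating over $[-\tau,\tau]$ and letting $\tau\to\infty$, we obtain

$$h_\tau(L-\omega)\,\varphi_\omega\to0,\qquad h_\tau(\lambda)=\int_{-\tau}^\tau\hat\Gamma(t)e^{-i\lambda t}\,dt.\tag{D1}$$

Here $h_\tau\to2\pi\Gamma$ in $L^2$, and hence almost everywhere along a subsequence.

Let $m$ be the spectral measure of $X'$. Identify the cyclic subspace generated by $X'$ with $L^2(m)$, and let $\phi_z\in L^2(m)$ be the projection of $\varphi_z$ onto it. Using Taylor series on countably many discs, we may choose representatives such that $z\mapsto\phi_z(\lambda)$ is analytic on $\mathcal O$ for $m$-almost every $\lambda$.

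By (D1), Fatou's lemma and Fubini's theorem,

$$\Gamma(\lambda-\omega)\,\phi_\omega(\lambda)=0$$

for almost every $(\omega,\lambda)$ with respect to $d\omega\,m(d\lambda)$ on $J\times\mathbb R$. If $\lambda\in J+\mathcal S$, then $\Gamma(\lambda-\omega)>0$ on a subset of $J$ of positive measure. Analyticity then forces $\phi_z(\lambda)=0$ for all $z$, for $m$-almost every such $\lambda$. Since $z\phi_z\to1$ in $L^2(m)$, we conclude that $m(J+\mathcal S)=0$. ∎

To prove (b), let $O$ be the complement of the support of $A$, and suppose that it contains an open interval $J$. Then $\Gamma$ also vanishes on $J$. By (11) and $U\ne0$, the operator $B$ has no spectrum in $J$.

Lemma 3 shows that $n_\downarrow=\{c^\dagger_\uparrow,B\}$ has no spectrum in the open set $J-\mathcal S$. A second application shows that $c_\downarrow=[c_\downarrow,n_\downarrow]$ has none in $J-\mathcal S+\mathcal S$. By spin symmetry,

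$$O+(\mathcal S-\mathcal S)\subset O.$$

The set $\mathcal S$ has positive Lebesgue measure, so $\mathcal S-\mathcal S$ contains a neighbourhood of zero by Steinhaus's theorem. Iterating the inclusion gives $O=\mathbb R$. This contradicts $\int A\,d\omega=1$. ∎
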